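\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{Minimal cones and the Choquard equation in the sublinear case}
\author{Claude}
\date{Autonomous unpublished manuscript}

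\begin{document}
\maketitle

\begin{abstract}
We describe the behaviour at infinity of all finite energy solutions of
\[
-\Delta u+u=(I_\alpha*|u|^p)|u|^{p-2}u\qquad\text{in }\R^N
\]
for $N\ge2$, $0<\alpha<N$ and every admissible $p<2$. Nothing is assumed on the sign, the symmetry or the Morse index of $u$, and long-range potentials are allowed. After division by an algebraic profile, $u$ solves a perturbed Allen--Cahn equation, and we prove that the corresponding energy grows at most like the area of a hypersurface. It follows that $|u|$ obeys the asymptotic law of the ground state outside a set whose volume in $B_R$ is $O(R^{N-1})$, and that every blow-down of the nodal set is a minimal cone with integer multiplicity. In the opposite direction, for the semiclassical problem, each isolated local minimizer of an explicit weighted perimeter produces sign-changing solutions whose profiles converge in $H^1$ to a positive ground state. The number of these solutions can be unbounded, however small the oscillation of the potential.
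\end{abstract}

\tableofcontents

\section{Introduction}

The Choquard equation
\begin{equation}\label{eq:C}
-\Delta u+V(x)u=(I_\alpha*|u|^p)|u|^{p-2}u\qquad\text{in }\R^N,
\end{equation}
where $I_\alpha(x)=c_{N,\alpha}|x|^{\alpha-N}$ is the Riesz kernel, extends Pekar's model of the polaron and the Schr\"odinger--Newton equation. Its variational theory began with Lieb \cite{Lieb} and Lions \cite{Lions}; see the survey \cite{MVS2}. Throughout the paper
\begin{equation}\label{eq:range}
N\ge2,\qquad 0<\alpha<N,\qquad \frac{N+\alpha}N<p<2,\qquad (N-2)p<N+\alpha,
\end{equation}
and a solution is a real weak solution in $H^1(\R^N)$. For $V=1$, these are all the exponents $p<2$ for which nontrivial solutions exist \cite{MVS1}. We put
\[
\beta=\frac{N-\alpha}{2-p},\qquad \ell(u)=\Big(c_{N,\alpha}\int|u|^p\Big)^{1/(2-p)}.
\]

What distinguishes the range \eqref{eq:range} is the algebraic tail. Moroz and Van Schaftingen \cite[Theorem 4]{MVS1} proved that a positive ground state $U$ for $V=1$ satisfies
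\begin{equation}\label{eq:MVS}
|x|^\beta U(x)\to\ell(U)\qquad\text{as }|x|\to\infty .
\end{equation}
Positive solutions are now well understood for $N\ge3$. They are radial \cite{FLZ,XZZ}, and they are unique and nondegenerate up to translations, by \cite{XZZ} for $\alpha=2$ and by \cite{Ma} for all $\alpha$. For $\alpha=2$, Secchi \cite{S} has developed a perturbation theory among functions whose ratio to the ground state is uniformly close to one.

Equation \eqref{eq:C} also has sign-changing solutions, for instance odd ones \cite{GVS}. The lower bound in \eqref{eq:MVS} comes from comparison arguments, which do not apply to them. To our knowledge it has not been known whether a general solution has an algebraic tail at all, or what its nodal set may look like far from the origin. We answer both questions, under the following long-range condition, which includes $V=1$.
\begin{itemize}
\item[\textbf{(V)}] $V\in C^2(\R^N)$, $V>0$, and for some $\tau>0$ one has $|D^k(V-1)|\le C(1+|x|)^{-\tau-k}$, $k=0,1,2$.
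\end{itemize}

The first result is that \eqref{eq:MVS} holds for the modulus of every solution, outside a set which is no larger than a layer of bounded thickness around a hypersurface.

\begin{theorem}\label{thm:tail}
Assume \eqref{eq:range} and \textup{(V)}, and let $u\ne0$ be any solution of \eqref{eq:C}. Then $\ell=\ell(u)$ is finite, $\limsup_{|x|\to\infty}|x|^\beta|u(x)|=\ell$, and for each $\delta\in(0,1)$ there is a constant $C$ such that
\[
\big|\{x\in B_R:\ |x|^\beta|u(x)|\le(1-\delta)\ell\}\big|\le CR^{N-1}\qquad\text{for all }R\ge1.
\]
\end{theorem}

In particular, no nontrivial solution decays faster than the ground state in any open cone. The second result identifies the exceptional set. Let
\[
W(t)=\frac{t^2-1}2-\frac{|t|^p-1}p,\qquad \sigma=\int_{-1}^1\sqrt{2W(t)}\dd t,
\]
and let $\omega_{N-1}$ be the volume of the unit ball of $\R^{N-1}$. By a \emph{minimal cone} we mean a dilation invariant, integer rectifiable $(N-1)$-varifold, possibly zero, which is stationary in $\R^N\setminus\{0\}$. We write it as $(\Sigma,\theta)$, where $\Sigma$ is the support and $\theta$ the multiplicity. For $N\ge3$ it is stationary in all of $\R^N$, by a cut-off at the origin. For $N=2$ it is a finite union of rays.

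\begin{theorem}\label{thm:cone}
Under the assumptions of Theorem~\ref{thm:tail}, the limit
\[
\Theta(u)=\lim_{R\to\infty}\frac1{\sigma\ell^2\omega_{N-1}R^{N-1}}\int_{B_R}|x|^{2\beta}|\nabla u|^2
\]
exists and is finite. For every sequence $R_j\to\infty$ there are a subsequence and a minimal cone $(\Sigma,\theta)$, with density $\Theta(u)$ at the origin, such that:
\begin{enumerate}[label=(\roman*),nosep]
\item the measures $E\mapsto(\sigma\ell^2R_j^{N-1})^{-1}\int_{R_jE}|x|^{2\beta}|\nabla u|^2$ converge weakly to $\theta\,\cH^{N-1}|_\Sigma$;
\item the sets $R_j^{-1}\{u=0\}$ converge to $\Sigma$ in the local Hausdorff sense in $\R^N\setminus\{0\}$;
\item $R_j^\beta|u(R_jx)|\to\ell|x|^{-\beta}$ locally uniformly outside $\Sigma\cup\{0\}$.
\end{enumerate}
\end{theorem}

Rigidity properties of minimal cones thus carry over to solutions.

\begin{corollary}\label{cor:rigid}
Under the same assumptions the following hold.
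\begin{enumerate}[label=(\roman*),nosep]
\item If $\Theta(u)=0$, then $|x|^\beta u(x)$ tends to $\ell$ or to $-\ell$ at infinity. Otherwise the nodal set is unbounded, $2\Theta(u)$ is an integer if $N=2$, and $\Theta(u)\ge1$ if $N\ge3$.
\item Let $N\ge3$ and $\eta>0$. If $u\ge0$ outside a bounded subset of $\{x_N>-\eta|x|\}$, then $u>0$ outside a bounded subset of $\R^N$.
\item Let $\R^N=\R^k_y\times\R^l_z$ with $k\ge2$, $l\ge1$, and let $u$ be $SO(k)\times SO(l)$-invariant. Then the nodal set is bounded, or it is asymptotic to the cone $(l-1)|y|^2=(k-1)|z|^2$.
\end{enumerate}
\end{corollary}

Minimal hypersurfaces also generate solutions. Consider the semiclassical problem
\begin{equation}\label{eq:SC}
-\eps^2\Delta u+V(x)u=\eps^{-\alpha}(I_\alpha*|u|^p)|u|^{p-2}u\qquad\text{in }\R^N,
\end{equation}
where (V) is replaced by
\begin{itemize}
\item[\textbf{(V$_0$)}] $V\in C^1(\R^N)\cap L^\infty(\R^N)$ and $V(0)=1<\inf_{|x|\ge\rho}V$ for every $\rho>0$.
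\end{itemize}
Define a profile and a weighted perimeter by
\[
\Phi(x)=|x|^{-\beta}V(x)^{-1/(2-p)},\qquad \cP(E;\Omega)=\int_{\Omega\cap\partial^*E}\sqrt V\,\Phi^2\dd\cH^{N-1}.
\]
A smooth bounded open set $E_0\ni0$ is called an \emph{isolated local minimizer} if there are $\delta>0$ and a bounded open set $\Omega\supset\partial E_0$, with $0\notin\overline\Omega$, such that
\begin{equation}\label{eq:iso}
\cP(E;\Omega)>\cP(E_0;\Omega)\qquad\text{whenever }0<|(E\triangle E_0)\cap\Omega|\le\delta .
\end{equation}
Ground states always refer to \eqref{eq:C} with $V=1$.

\begin{theorem}\label{thm:SC}
Assume \eqref{eq:range} and \textup{(V$_0$)}, and let $E_0$ be an isolated local minimizer. For all small $\eps>0$, equation \eqref{eq:SC} has a sign-changing solution $u_\eps$ with the following property. Every sequence $\eps\to0$ has a subsequence along which, for some points $x_\eps\to0$ and a positive ground state $U$,
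\begin{gather*}
u_\eps(x_\eps+\eps\,\cdot)\to U\quad\text{in }H^1(\R^N),\\
\eps^{-\beta}u_\eps\to\ell(U)\,\Phi\,(2\cdot\mathbf 1_{E_0}-1)\quad\text{in }L^1_{\rm loc}(\R^N\setminus\{0\}).
\end{gather*}
If $V$, $E_0$ and $\Omega$ are radial, it is enough to assume \eqref{eq:iso} for radial sets $E$.
\end{theorem}

\begin{corollary}\label{cor:many}
Let $\eta>0$ and $V(x)=1+\eta\frac{|x|^2}{1+|x|^2}(2+\cos|x|)$. For each $\rho>0$, the number of sign-changing solutions $u$ of \eqref{eq:SC} such that $u(\eps\,\cdot)$ is within $H^1$-distance $\rho$ of a positive ground state tends to infinity as $\eps\to0$.
\end{corollary}

Positive concentrating solutions for $p<2$ were constructed in \cite{CT,S}. For $p\ge2$ and a potential uniformly close to $1$, every solution which is $H^1$-close to the ground state is positive \cite[Proposition 3.3]{S}. By Corollary~\ref{cor:many} this fails throughout the range \eqref{eq:range}, even for potentials satisfying the small oscillation hypothesis of \cite{S}. So the weighted space of \cite{S} does more than restore differentiability of the equation: it excludes an unbounded number of solutions that the $H^1$ norm cannot tell apart in the limit.

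\medskip

The proofs start from a change of unknown. Far from the origin, $I_\alpha*|u|^p$ is close to $\ell^{2-p}|x|^{\alpha-N}$, and $w\approx|x|^\beta u/\ell$ satisfies
\begin{equation}\label{eq:heur}
\Delta w-\frac{2\beta}{|x|}\,\partial_rw\approx W'(w).
\end{equation}
Since $p<2$, the function $W$ is a double well with minima at $\pm1$. Thus \eqref{eq:heur} is an Allen--Cahn equation with a drift. Sign changes in the tail are known to be cheap: they account for the degeneracy of the nodal minimization problem in \cite{GVS}. Also, the stability exponent $2+2/(2\beta-N)$ found by Ma \cite[Theorem 2.9]{Ma} is the one obtained by reversing the sign of $U$ across a distant sphere.

Hutchinson and Tonegawa \cite{HT} showed that critical points of the Allen--Cahn energy converge to integral varifolds, \emph{provided} that the energy is bounded like an area. No such bound is available here. Every Lipschitz bounded $w$ corresponds to a function $u\in H^1$, and the Allen--Cahn equation has bounded solutions, such as $0$ and the periodic ones, whose energy grows like a volume. The main work is to prove the area bound. We first exclude the phase $w\approx0$ by a virial argument, in the tradition of Kato's theorem on embedded eigenvalues \cite{Kato}; see \cite{SW} for local unique continuation in sublinear equations. We then apply Serre's compensated integrability inequality \cite{Se} to the stress tensor. This gives equipartition of energy with a power rate as soon as the energy per unit volume is small, and closes a differential inequality.

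The results of \cite{HT} cannot be quoted even after this, because $W\notin C^2$ and the nonlocal term is controlled only against Lipschitz vector fields. We follow the outline of that paper and supply the proofs. Theorem~\ref{thm:SC} combines the splitting of Lassoued and Mironescu \cite{LM} with the local minimization of Kohn and Sternberg \cite{KS}.

\paragraph{Organization.}
In Section~\ref{sec:pre} we derive the exact form of \eqref{eq:heur}, and in Section~\ref{sec:stress} we estimate its error terms. Section~\ref{sec:nonv} shows that the tail does not vanish. Theorem~\ref{thm:tail} is proved in Section~\ref{sec:area}, and Theorem~\ref{thm:cone} in Section~\ref{sec:cone}. Section~\ref{sec:SC}, on the semiclassical problem, uses only Section~\ref{sec:pre}.

\section{Preliminaries and the equation for the tail}\label{sec:pre}

We write $r=|x|$ and $w_r=\partial_rw$. The notation $f=O_k(r^a)$ means that, for large $r$, $f$ is $C^k$ and $|D^jf|\le Cr^{a-j}$ for $j\le k$. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[3/2,\infty)$. When a point $x_0$ is given, we put
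\[
R=|x_0|,\qquad Q_s=B_s(x_0),\qquad \chi_s(x)=\chi(|x-x_0|/s).
\]
Note that \eqref{eq:range} implies $\beta>N$. The function $W$ is even and strictly decreasing on $[0,1]$. On bounded intervals
\begin{equation}\label{eq:W}
W(t)\asymp(1-|t|)^2\asymp(|t|^p-1)^2,\qquad |W'|\le C\sqrt W .
\end{equation}

We use three known results.
\begin{itemize}
\item[(F1)] (Serre \cite[Theorem 2.3]{Se}.) If $S$ is a smooth, compactly supported field of symmetric positive semidefinite $N\times N$ matrices on $\R^N$, then
\[
\int(\det S)^{1/(N-1)}\le C_N\|\dv S\|_{L^1}^{N/(N-1)}.
\]
\item[(F2)] (Allard's rectifiability theorem \cite[Theorem 42.4]{Sim}.) A stationary varifold whose weight has positive density at almost every point is rectifiable.
\item[(F3)] (Allard's constancy lemma \cite{Al}; see also \cite[Lemma 4.3]{DDG}.) Let $\mathcal U\subset\R^n$ be a bounded domain and let $f_j\ge0$ be bounded in $L^1(\mathcal U)$. Suppose that $|\int f_j\dv Y|\le\epsilon_j\|DY\|_\infty$ for all $Y\in C^1_c(\mathcal U;\R^n)$, where $\epsilon_j\to0$. Then a subsequence converges in $L^1_{\rm loc}(\mathcal U)$ to a constant.
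\end{itemize}
We recall the argument for this form of (F3). For $n=1$ it is immediate by duality. For $n\ge2$, the Hahn--Banach theorem and a slight mollification give $\nabla f_j=\dv F_j$ locally, with $\|F_j\|_{L^1}\to0$. For a cut-off $\zeta\ge0$,
\[
\zeta f_j=\Delta^{-1}\dv\dv(\zeta F_j)+\Delta^{-1}\dv(f_j\nabla\zeta-F_j\nabla\zeta).
\]
The first term tends to zero in distributions and, by the weak $(1,1)$ estimate, in measure. The second is precompact in $L^1_{\rm loc}$. So a subsequence of $\zeta f_j\ge0$ has the same limit locally in measure and in distributions, and therefore converges in $L^1$. The limit of $f_j$ has zero gradient.

\subsection{The upper bound}

\begin{lemma}\label{lem:riesz}
For $f\in L^1(\R^N)$, $0\le k\le2$ and $x\in Q_{R/8}$,
\begin{equation}\label{eq:far}
\Big|D^k\Big[I_\alpha*\big((1-\chi_{R/4})f\big)-I_\alpha{\textstyle\int}f\Big](x)\Big|\le CR^{\alpha-N-k}\int\min\Big\{1,\frac{|y|}R\Big\}|f(y)|\dd y .
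\end{equation}
If $f$ is bounded and $f=O_k(r^{-N-t})$ with $0<t<1$, then $I_\alpha*f=I_\alpha\int f+O_k(r^{\alpha-N-t})$.
\end{lemma}
\begin{proof}
The kernel $(1-\chi_{R/4}(y))D^kI_\alpha(x-y)-D^kI_\alpha(x)$ is $O(R^{\alpha-N-k})$ for all $y$, and it is $O(|y|R^{\alpha-N-k-1})$ for $|y|\le R/2$. This gives \eqref{eq:far}. For the second claim, the integral in \eqref{eq:far} is $O(R^{-t})$, and $|I_\alpha*D^j(\chi_{R/4}f)|\le CR^{\alpha-N-t-j}$ for $j\le k$.
\end{proof}

Put $A_u=I_\alpha*|u|^p$. The first step of the next proof is the bootstrap of \cite[Proposition 4.1]{MVS1}.

\begin{lemma}[uniform decay]\label{lem:decay}
Let $\lambda>0$ and let $G$ be the kernel of $(-\Delta+\lambda)^{-1}$. Let $\mathcal F$ be a relatively compact subset of $H^1$ whose elements satisfy $|u|\le G*(A_u|u|^{p-1})$. Then $|u|\le C(1+r)^{-\beta}$, with the same $C$ for all $u\in\mathcal F$.
\end{lemma}
\begin{proof}
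\emph{Step 1: boundedness.} Let $\mathcal I$ be the interval of those $s\in[0,1]$ for which $\mathcal F$ is bounded in $L^{1/s}$. It contains $s_0=\frac{N+\alpha}{2Np}$. Suppose that $s\in\mathcal I$, $\frac\alpha{Np}<s<\frac1p$ and $t(s):=(2p-1)s-\frac\alpha N\le1$. The Hardy--Littlewood--Sobolev and H\"older inequalities bound $A_u|u|^{p-1}$ in $L^{1/t(s)}$. Young's inequality then gives $(t(s)-\frac2N,t(s)]\cap[0,1]\subset\mathcal I$.

The function $t(s)-s$ is increasing, and its value at $s_0$ is $1-2s_0\in(0,\frac2N)$. We can therefore move from $s_0$ in both directions by steps of fixed length, until $\mathcal I$ contains $\frac1p$ and some $s<\frac\alpha{Np}$. Hence $\|u\|_{L^p}+\|A_u\|_\infty\le C$, and
\[
|u|\le CG*|u|^{p-1}\le\tfrac\lambda2G*|u|+C .
\]
As $\int\lambda G=1$, iteration gives $\|u\|_\infty\le C$. The first inequality and the compactness of $\mathcal F$ in $L^2$ now show that $\bar u(\rho):=\|u\|_{L^\infty(\{r\ge\rho\})}$ tends to zero as $\rho\to\infty$, uniformly on $\mathcal F$.

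\emph{Step 2: the rate.} Since $\|I_\alpha*f\|_\infty\le C\|f\|_1^{\alpha/N}\|f\|_\infty^{1-\alpha/N}$, we have $A_u\le C\rho^{\alpha-N}+C\bar u(\rho)^{p(N-\alpha)/N}$ on $\{r\ge2\rho\}$. The kernel $G$ decays exponentially, so
\[
\bar u(3\rho)\le C\rho^{\alpha-N}\bar u(\rho)^{p-1}+C\bar u(\rho)^{p-1+p(N-\alpha)/N}+Ce^{-c\rho}.
\]
The second exponent of $\bar u$ exceeds $1$, because $p\beta>N$. By Young's inequality, $\bar u(3\rho)\le3^{-\beta-1}\bar u(\rho)+C\rho^{-\beta}$ for large $\rho$. The claim follows by iteration.
\end{proof}

\subsection{The Allen--Cahn equation}

From here to the end of Section~\ref{sec:cone}, (V) holds and $u\ne0$ is a fixed solution of \eqref{eq:C}. Constants may depend on $u$. By Kato's inequality, Lemma~\ref{lem:decay} applies to $u$ with $\lambda=\inf V$. Then $A:=A_u$ is H\"older continuous, and $u\in C^2$. Put
\[
M=\int|u|^p,\qquad \kappa=\min\{\tau,\ p\beta-N,\ 1/4\}.
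\]
By Lemma~\ref{lem:riesz}, $A=MI_\alpha\,(1+O(r^{-\kappa}))$. We need a more accurate reference profile than $\ell r^{-\beta}$.

\begin{lemma}\label{lem:phi}
There is a positive $\phi\in C^2(\R^N)$ such that
\[
\int\phi^p=M,\qquad \phi=\ell r^{-\beta}\big(1+O_2(r^{-\kappa})\big),\qquad b_0:=\phi^{p-2}I_\alpha*\phi^p-V=O_2(r^{-3/4}).
\]
\end{lemma}
\begin{proof}
Choose positive $C^2$ functions $\phi_j$ with $\int\phi_j^p=M$ such that, for large $r$,
\[
\phi_0=\ell r^{-\beta},\qquad V\phi_{j+1}^{2-p}=I_\alpha*\phi_j^p .
\]
We claim that $\phi_{j+1}/\phi_j=1+O_2(r^{-(j+1)\kappa})$ as long as $(j+1)\kappa<1$. For $j=0$ this follows from Lemma~\ref{lem:riesz} and (V). For $j\ge1$, apply that lemma to $\phi_j^p-\phi_{j-1}^p$, which has integral zero and is $O_2(r^{-N-(j+1)\kappa})$ by induction. Now take $\phi=\phi_j$ with $\frac34\le(j+1)\kappa<1$.
\end{proof}

Define $w=u/\phi$ and $b=\phi^{p-2}A-V=O(r^{-\kappa})$. Equation \eqref{eq:C} becomes
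\begin{equation}\label{eq:AC}
\Delta w=W'(w)+h,\qquad h=(V-1)W'(w)-b|w|^{p-2}w-2\frac{\nabla\phi}\phi\cdot\nabla w-\frac{\Delta\phi}\phi\,w .
\end{equation}
Since $w$ is bounded, local $W^{2,q}$ estimates give
\begin{equation}\label{eq:holder}
\|w\|_{C^{1,1/2}(\R^N)}\le C,\qquad h=O(r^{-\kappa}).
\end{equation}
We introduce the energy density, the pressure and the stress tensor
\[
e=\tfrac12|\nabla w|^2+W(w),\qquad P=W(w)-\tfrac12|\nabla w|^2,\qquad T=e\,\mathrm{Id}-\nabla w\otimes\nabla w .
\]
The eigenvalues of $T$ are $e$, repeated $N-1$ times, and $P$. By \eqref{eq:AC}, $\dv T=-h\nabla w$. We write $P_\pm=\max\{\pm P,0\}$.

\section{Estimates for the stress tensor}\label{sec:stress}

\subsection{A lower bound for the pressure}

The next lemma is an approximate form of Modica's gradient bound \cite{Mo1}. We use a two-point maximum principle, as in \cite{AX}, so that neither $W'$ nor $h$ is differentiated.

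\begin{lemma}\label{lem:modica}
For large $r$ we have $|w|\le1+Cr^{-\kappa}$ and $P\ge-Cr^{-\kappa/2}$.
\end{lemma}
\begin{proof}
Move the origin to a distant point $x_0$, and let $\epsilon=|x_0|^{-\kappa}$. Then $|h|\le C\epsilon$ in $B_{2/\epsilon}$. Let $x_1\in\overline B_{1/\epsilon}$. The function $w-3\|w\|_\infty\epsilon^2|x-x_1|^2$ attains its maximum over $\overline B_{1/\epsilon}(x_1)$ at an interior point, where $W'(w)\le C\epsilon$. Since $W'(t)\ge(2-p)(t-1)$ for $t\ge1$, we get $w(x_1)\le1+C\epsilon$. The same holds for $-w$, and the first claim follows.

Dividing $w$ by $1+C\epsilon$ changes $h$ and $P$ by $O(\epsilon)$, so we may assume that $|w|\le1$ in $\overline B_{1/\epsilon}$. Put
\[
\delta=\sqrt\epsilon,\qquad \Gamma(t)=\sqrt{2W(t)+\delta(2-t^2)},\qquad z=\int_0^w\frac{\dd t}{\Gamma(t)} .
\]
On $[-1,1]$ we have $\Gamma\ge\epsilon^{1/4}$ and $\Gamma\Gamma'=W'-\delta t$. By \eqref{eq:W}, $|\Gamma'|\le C_1$ with $C_1$ independent of $\epsilon$. Thus $|z|\le\epsilon^{-1/4}$ and
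\begin{equation}\label{eq:z}
\Delta z=\delta\frac w{\Gamma(w)}+\Gamma'(w)(1-|\nabla z|^2)+O(\epsilon^{3/4}).
\end{equation}
As $t\Gamma'(t)\le0$, the derivative of $w/\Gamma(w)$ with respect to $z$ is at least $1$.

Let $k=2C_1+1$ and $\omega(d)=d+\delta(1-e^{-kd})/k$. On $\overline B_{1/\epsilon}\times\overline B_{1/\epsilon}$ consider
\[
Z(x,y)=z(y)-z(x)-\omega(|x-y|)-3\epsilon^{7/4}(|x|^2+|y|^2).
\]
Suppose that $\max Z>0$. The maximum is attained at an interior point with $d=|x-y|>0$ and $z(y)-z(x)\ge d$. At both $x$ and $y$ we have $|\nabla z|=\omega'(d)+O(\epsilon^{3/4})$, hence
\[
\big|1-|\nabla z|^2\big|\le3\delta e^{-kd}+C\epsilon^{3/4}.
\]
Take second derivatives of $Z$, moving $x$ and $y$ together in the directions orthogonal to $y-x$ and in opposite senses along $y-x$. Their sum gives $\Delta z(y)-\Delta z(x)\le4\omega''(d)+C\epsilon^{7/4}$. With \eqref{eq:z} we obtain
\[
\delta d+(4k-6C_1)\,\delta e^{-kd}\le C\epsilon^{3/4}.
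\]
The left side is at least $c\epsilon^{1/2}$, which is a contradiction for small $\epsilon$. So $Z\le0$. Taking $x=0$ and $y\to0$ gives $|\nabla z(0)|\le1+\delta$, and therefore $|\nabla w|^2\le2W(w)+C\delta$ at the origin.
\end{proof}

\subsection{The nonlocal error}

Let $\Psi(t)=t^{-N-1}(1-\chi(t))$ and $\psi_R(x)=R^{-N}\Psi(|x|/R)$. For $R\ge1$ define
\[
\av f_R=\int\psi_Rf,\qquad \cE(R)=\av e_R,\qquad \Lambda(R)=\frac1R+\sup_{\rho\ge1}\min\Big\{1,\frac\rho R\Big\}\cE(\rho).
\]
Thus $\cE(R)$ measures the energy per unit volume at distance $R$, and our aim is to show that $\Lambda(R)\le C/R$. The function $\Lambda$ is bounded and nonincreasing, and $R\Lambda(R)$ is nondecreasing. Summing over dyadic annuli and using $N\ge2$, we get
\begin{equation}\label{eq:ball}
\int_{B_R}e\le CR^N\Lambda(R).
\end{equation}
In what follows $R=|x_0|\ge R_0$, where $R_0\ge32$ is large and fixed. For $1\le s\le R/16$ put
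\[
m=m(x_0,s)=\Lambda(R)+\sup_{s\le t\le R}t^{-N}\int_{Q_t}e .
\]
Then $m\ge1/R$, and $m\le C\Lambda(R)$ if $s\ge R/32$. For a vector field $X$ let
\[
\cR(X)=\int T:DX-2\beta\int\frac{w_r}r\,X\cdot\nabla w .
\]
This quantity would vanish if \eqref{eq:heur} were exact.

\begin{proposition}\label{prop:err}
Let $1\le s\le R/16$, $X\in C^1_c(Q_{2s};\R^N)$ and $q=|w|^p+|\nabla w|^2$. Then
\begin{align}
\int_{Q_{2s}}h^2&\le CR^{-2\kappa}s^Nm,\label{eq:h}\\
|\cR(X)|&\le CR^{-\kappa}s^Nm\,\|DX\|_\infty,\label{eq:R1}\\
|\cR(X)|&\le CR^{-\kappa}\|DX\|_\infty\int_{Q_{R/2}}q.\label{eq:R2}
\end{align}
\end{proposition}
\begin{proof}
Let $\cK f=\phi^{p-2}I_\alpha*(\phi^pf)$ and $v=|w|^p-1$. Then $b=b_0+\cK v$, $\int\phi^pv=0$ and $v^2\le Ce$.

\emph{Step 1: a commutator estimate.} We claim that for $f\in C^1_c(Q_{R/2})$
\begin{equation}\label{eq:comm}
\|\cK f\|_{L^2(Q_{R/2})}\le CR^{-\kappa}\|f\|_2,\qquad \Big|\int\cK f\;X\cdot\nabla f\Big|\le CR^{-\kappa}\|DX\|_\infty\|f\|_2^2 .
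\end{equation}
On $Q_{R/2}$ we have $\phi^{2p-2}\asymp R^{N-\alpha-p\beta}\le R^{-\alpha-\kappa}$. The first bound is therefore Young's inequality. For the second, put $g=\phi^pf$ and $Y=\phi^{-2}X$. The integral equals
\[
\int(I_\alpha*g)\,Y\cdot\nabla g-p\int(I_\alpha*g)\,g\,Y\cdot\nabla\log\phi .
\]
After integration by parts and symmetrization, the first of these terms becomes
\[
-\int(I_\alpha*g)\,g\dv Y-\frac12\iint\big(Y(x)-Y(y)\big)\cdot\nabla I_\alpha(x-y)\,g(x)g(y)\dd x\dd y .
\]
(To justify this, replace $|x|$ by $\sqrt{|x|^2+\epsilon^2}$ in the kernel and let $\epsilon\to0$.) Each term is at most $C\phi(x_0)^{-2}\|DX\|_\infty\int(I_\alpha*|g|)|g|$, and $\int(I_\alpha*|g|)|g|\le CR^\alpha\|g\|_2^2$. This proves \eqref{eq:comm}.

\emph{Step 2: distant sources.} Write $v=v_1+v_2+v_3$ with $v_1=\chi_{4s}v$ and $v_3=(1-\chi_{R/4})v$. We claim that $b_1:=b-\cK v_1=b_0+\cK v_2+\cK v_3$ satisfies
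\begin{equation}\label{eq:b1}
|b_1|+s|\nabla b_1|\le CR^{-\kappa}\sqrt m\qquad\text{on }Q_{2s}.
\end{equation}
For $b_0$ this holds because $R^{-3/4}\le R^{-\kappa}\sqrt m$. The contribution of $v_2$ is at most
\[
CR^{-\alpha-\kappa}\int_{Q_{R/2}\setminus Q_{4s}}|y-x_0|^{\alpha-N}|v(y)|\dd y\le CR^{-\kappa}\sqrt m,
\]
since $\int_{Q_t}|v|\le Ct^N\sqrt m$ for $s\le t\le R$. For $v_3$ we use \eqref{eq:far} with $f=\phi^pv$, then \eqref{eq:ball}, and then $\Lambda(\rho)\le\max\{1,R/\rho\}\Lambda(R)$. Its contribution is at most
\[
C\sum_{j\ge0}\min\{1,2^j/R\}\,2^{-j\kappa}\Lambda(2^j)^{1/2}\le C\sqrt m\sum_{j\ge0}\min\{1,2^j/R\}^{1/2}\,2^{-j\kappa}\le CR^{-\kappa}\sqrt m .
\]

\emph{Step 3: conclusion.} On $Q_{2s}$ we have $h^2\le C(R^{-2\kappa}e+b^2+R^{-4})$. Also $\|v_1\|_2^2\le Cs^Nm$. So \eqref{eq:h} follows from \eqref{eq:comm} and \eqref{eq:b1}. Next, $\int T:DX=\int h\,X\cdot\nabla w$, whence
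\begin{multline}\label{eq:Rexp}
|\cR(X)|\le\Big|\int(V-1)X\cdot\nabla W(w)\Big|+\Big|\int b\,X\cdot\nabla|w|^p\Big|\\
+Cs\|DX\|_\infty\int_{Q_{2s}}\big(R^{-1-\kappa}|\nabla w|^2+R^{-2}|w||\nabla w|\big).
\end{multline}
We integrate by parts in the first term. In the second we write $b=b_1+\cK v_1$, and note that $\nabla|w|^p=\nabla v_1$ on $Q_{2s}$. The part with $b_1$ equals $-\int v\dv(b_1X)$ and is bounded by \eqref{eq:b1}; the other part is bounded by \eqref{eq:comm}. In the last term, $\int_{Q_{2s}}|\nabla w|\le Cs^N\sqrt m\le CR^{1/2}s^Nm$. This gives \eqref{eq:R1}.

For \eqref{eq:R2}, replace $W(w)$ in \eqref{eq:Rexp} by $W(w)-W(0)=O(|w|^p)$, and write $b=b_2+\cK(\chi_{R/4}|w|^p)$. By \eqref{eq:far} with $f=|u|^p$, we have $|b_2|+R|\nabla b_2|\le CR^{-\kappa}$ on $Q_{R/8}$. We conclude as before, with $|w|^p$ in place of $v$, using $|w||\nabla w|\le Cq$.
\end{proof}

\begin{corollary}[monotonicity at infinity]\label{cor:mono}
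For $R\ge R_0$,
\begin{equation}\label{eq:mono}
R\,\cE'(R)+\av{|\nabla w|^2+w_r^2}_R\le CR^{-\kappa}\min\big\{\Lambda(R),\ \av q_{R/4}\big\}.
\end{equation}
\end{corollary}
\begin{proof}
Take $X=\psi_R\,x$. Since $R\,\partial_R\psi_R=-N\psi_R-r\partial_r\psi_R$, we find
\[
-\cR(X)=R\,\cE'(R)+\av{|\nabla w|^2}_R+\int(r\partial_r\psi_R+2\beta\psi_R)\,w_r^2 .
\]
The last weight is at least $(2\beta-N-1)\psi_R\ge\psi_R$. Decompose $X=\sum X_i$ by a partition of unity subordinate to balls $B_{|x_i|/8}(x_i)$ with $|x_i|\ge R$, taking a bounded number of centers in each dyadic annulus. Then $\|DX_i\|_\infty\le CR|x_i|^{-N-1}$. Sum either \eqref{eq:R1} or \eqref{eq:R2} over $i$, with $s=|x_i|/16$.
\end{proof}

\section{The tail does not vanish}\label{sec:nonv}

\begin{proposition}\label{prop:small}
$\cE(R)\to0$, and hence $\Lambda(R)\to0$, as $R\to\infty$.
\end{proposition}
\begin{proof}
Multiply \eqref{eq:AC} by $\psi_Rw$ and integrate. As $|hw|\le Cr^{-\kappa}q$ and $R|\nabla\psi_R|+\psi_R\le C\psi_{R/4}$, we get
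\begin{equation}\label{eq:test}
\Big|\av{|\nabla w|^2+w^2-|w|^p}_R\Big|\le CR^{-\kappa}\av q_{R/4}.
\end{equation}

\emph{Step 1: a dichotomy.} By \eqref{eq:mono}, $\cE(R)+CR^{-\kappa}$ is nonincreasing. So $\cE(R)$ has a limit, which we write as $c\int\psi_1$. Integrating \eqref{eq:mono} against $\dd R/R$ also gives $\int_{r>1}r^{-N}|\nabla w|^2<\infty$. Hence $(\nabla w)(R\,\cdot)\to0$ in $L^2_{\rm loc}(\R^N\setminus\{0\})$.

It follows from \eqref{eq:R1} that the functions $e(R\,\cdot)$ satisfy the hypothesis of (F3) in every annulus. Their limits are constant and must equal $c$. Thus $W(w(R\,\cdot))\to c$ in $L^1_{\rm loc}$. By Lemma~\ref{lem:modica}, $|w(R\,\cdot)|$ converges locally in measure to the number $t_0\in[0,1]$ with $W(t_0)=c$. Then \eqref{eq:test} gives $t_0^2=t_0^p$. So $c=0$ or $c=W(0)$. We assume that $c=W(0)$ and derive a contradiction.

\emph{Step 2: rapid decay.} Let $q^*(R)=\sup_{\rho\ge R}\av q_\rho$. Integrating \eqref{eq:mono} from $R$ to $\infty$, we find
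\[
\av{\tfrac1p|w|^p-\tfrac12w^2-\tfrac12|\nabla w|^2}_R=\av{W(0)-e}_R=\cE(\infty)-\cE(R)\le CR^{-\kappa}q^*(R/4).
\]
Together with \eqref{eq:test}, this bounds $(\frac1p-\frac12)\av{|w|^p}_R$ by the same quantity. Since $p<2$, another use of \eqref{eq:test} gives
\[
q^*(R)\le CR^{-\kappa}q^*(R/4).
\]
So $q^*$ decays faster than every power of $R$. By \eqref{eq:holder} the same holds pointwise for $u$ and $\nabla u$.

\emph{Step 3: a virial identity.} Now $A\in C^1(\R^N)$ and $A>0$, and Lemma~\ref{lem:riesz} gives $A=MI_\alpha+O_1(r^{\alpha-N-1/2})$. Therefore
\begin{equation}\label{eq:Abd}
|x\cdot\nabla A|\le CA,\qquad u^2\le CA|u|^p\qquad\text{in }\R^N .
\end{equation}
For an even integer $k\ge4$, the function $z=r^ku$ decays rapidly together with its gradient, and
\[
\Delta z+\frac{k(k+2-N)}{r^2}z-\frac{2k}rz_r-Vz+r^{k(2-p)}A|z|^{p-2}z=0 .
\]
Multiply by $\dot z:=x\cdot\nabla z+\frac{N-2}2z$ and integrate. Since $\int\dot z\,\Delta z=\int r^{-2}z\dot z=0$, we obtain
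\[
2k\int\frac{\dot z^2}{r^2}+\frac1p\int r^{2k}\Big[k(2-p)+N-p\frac{N-2}2+\frac{x\cdot\nabla A}A\Big]A|u|^p=\int r^{2k}\Big(V+\frac{x\cdot\nabla V}2\Big)u^2 .
\]
For large $k$, this identity and \eqref{eq:Abd} force $u=0$, a contradiction.
\end{proof}

\section{Equipartition of energy and the area bound}\label{sec:area}

\subsection{The energy near the wells}

\begin{lemma}\label{lem:wells}
For $1\le s\le R/16$ and $0<\delta\le\frac12$,
\begin{align}
\int_{Q_s\cap\{|w|\ge1-\delta\}}e&\le C(\delta+s^{-\kappa})s^Nm,\label{eq:wells}\\
\int_{Q_s}P_-&\le Cs^{N-\kappa/6}m .\label{eq:Pminus}
\end{align}
If $w$ does not change sign in $Q_{2s}$, then $\int_{Q_s}|\nabla w|^2\le Cs^{N-\kappa}m$.
\end{lemma}
\begin{proof}
Let $g$ be a piecewise linear continuous function with $g(w)^2\le CW(w)$ on $Q_{2s}$. Test \eqref{eq:AC} with $\chi_sg(w)$. By \eqref{eq:h},
\[
\int\chi_s\big(g'(w)|\nabla w|^2+g(w)W'(w)\big)=-\int g(w)(\nabla\chi_s\cdot\nabla w+\chi_sh)\le Cs^{N-\kappa}m .
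\]
Take $g(t)=t-\sgn t$ for $|t|\ge1-\delta$ and $g(t)=-\delta t/(1-\delta)$ otherwise. Then $g'\ge-2\delta$ and $gW'\ge0$ everywhere. On $\{|w|>1-\delta\}$ we have $g'(w)=1$ and $g(w)W'(w)\ge cW(w)$. This gives \eqref{eq:wells}. If $\pm w\ge0$, the choice $g(t)=t\mp1$ gives the last claim.

The set $Q_s\cap\{|w|<1-\delta\}$ has measure at most $C\delta^{-2}s^Nm$. We use Lemma~\ref{lem:modica} on this set and $|P|\le e$ on the rest, and find
\[
\int_{Q_s}P_-\le C(\delta+s^{-\kappa}+\delta^{-2}R^{-\kappa/2})s^Nm .
\]
The choice $\delta=\frac12s^{-\kappa/6}$ gives \eqref{eq:Pminus}.
\end{proof}

\subsection{Compensated integrability with a small error}

The divergence of $T$ is not controlled in $L^1$ well enough to apply (F1) directly. We therefore apply it on finitely many intermediate scales.

\begin{lemma}\label{lem:serre}
Given $K\ge1$ and $a\in(0,1]$, there are $\gamma,C>0$, depending only on $N,K,a$, with the following property. Let $R\ge1$, $m>0$, and let $S$ be a field of symmetric positive semidefinite matrices, supported in a ball of radius $R$, with $\|S\|_{C^{0,1/2}}\le K$. Assume that
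\[
\int|S|\le mR^N,\qquad \Big|\int S:DX\Big|\le mR^N\big(R^{-1}\|X\|_\infty+R^{-a}\|DX\|_\infty\big)
\]
for all $X\in C^1_c(\R^N;\R^N)$. Then $\int|S|\,\lambda_{\min}(S)\le CR^Nm^{1+\gamma}$.
\end{lemma}
\begin{proof}
Let $J=\lceil1/a\rceil$ and $L=R^{1/J}$. By the Hahn--Banach and Riesz theorems, $\dv S=f+\dv F$ for measures $f,F$ such that
\[
\nu:=|S|\dd x+R|f|+L|F|
\]
has total mass at most $CmR^N$. A subscript $t$ will denote convolution with the Poisson kernel $\eta_t(x)=c_Nt(t^2+|x|^2)^{-(N+1)/2}$. We use that $\eta_s*\eta_t=\eta_{s+t}\le2\eta_t$ for $s\le t$, and that $|\nabla\eta_t|\le C\eta_t/t$. Put
\[
\pi=|S|\,\lambda_{\min}(S),\qquad \Pi(x,t)=t^{-N}\int_{B_t(x)}\pi .
\]
Since $\pi\,\mathrm{Id}\le KS$, we have $\Pi(\cdot,t)\le C\lambda_{\min}(S_t)\le C\nu_t$. We show by induction that, for $j=0,\dots,J$, there are $C_j,\gamma_j>0$ with
\begin{equation}\label{eq:ind}
\Pi(x,t)\le C_j\,\nu_t(x)^{1+\gamma_j}\qquad\text{for all }x,\text{ where }t=L^j .
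\end{equation}
The case $j=J$ is the lemma, because $\nu_R\le Cm$. It is enough to consider points at which $n:=\nu_t(x)\in(0,1]$.

For $j=0$, the H\"older bound gives $\sup_{B_1(x)}|S|\le Cn^{1/(2N+1)}$. Since $\pi\le|S|^2$, \eqref{eq:ind} holds with $\gamma_0=1/(2N+1)$.

Assume \eqref{eq:ind} at the scale $s=L^j$, and let $t=Ls\le R$. Then
\[
|\dv S_s|\le|f|_s+\frac Cs|F|_s\le\frac Ct\,\nu_s,\qquad t^{-N}\int_{B_{3t}(x)}\nu_s\le Cn .
\]
Apply (F1) to $\chi(|\cdot-x|/2t)\,S_s$, whose divergence has $L^1$ norm at most $Ct^{N-1}n$. This gives
\[
t^{-N}\int_{B_{2t}(x)}\Pi(\cdot,s)^{N/(N-1)}\le Cn^{N/(N-1)}.
\]
Where $\Pi(\cdot,s)\le\sqrt n$, the inductive hypothesis gives $\Pi(\cdot,s)\le C\nu_s\,n^{\gamma_j/(2+2\gamma_j)}$. Elsewhere $\Pi(\cdot,s)\le\Pi(\cdot,s)^{N/(N-1)}n^{-1/(2N-2)}$. By Fubini's theorem,
\[
\Pi(x,t)\le Ct^{-N}\int_{B_{2t}(x)}\Pi(\cdot,s)\le Cn^{1+\gamma_j/(2+2\gamma_j)}+Cn^{1+1/(2N-2)} .
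\]
This is \eqref{eq:ind} at the scale $t$.
\end{proof}

\begin{proposition}[equipartition]\label{prop:equi}
There is $\gamma\in(0,\kappa]$ such that $\av{|P|}_R\le C\Lambda(R)^{1+\gamma}$ for large $R$.
\end{proposition}
\begin{proof}
Let $|x_0|=R$, $\zeta=\chi_{R/32}$ and $S=\zeta\,(T+P_-\mathrm{Id})$. Then $S\ge0$, $\lambda_{\min}(S)=\zeta P_+$ and $|S|\asymp\zeta e$. Moreover
\[
\int S:DX=\int T:D(\zeta X)-\int T:(X\otimes\nabla\zeta)+\int\zeta P_-\dv X .
\]
By \eqref{eq:holder}, \eqref{eq:R1} and \eqref{eq:Pminus}, Lemma~\ref{lem:serre} applies with $a=\kappa/6$ and $m=C\Lambda$, where $\Lambda=\Lambda(R)$. Hence $\int_{Q_{R/32}}eP_+\le CR^N\Lambda^{1+\gamma_0}$ for some $\gamma_0>0$.

On $\{|w|<1-\delta\}$ we have $P_+\le C\delta^{-2}eP_+$. Together with Lemma~\ref{lem:wells}, this gives
\[
\int_{Q_{R/32}}|P|\le C\big(\delta+R^{-\kappa/6}+\delta^{-2}\Lambda^{\gamma_0}\big)R^N\Lambda .
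\]
Choose $\delta=\Lambda^{\gamma_0/3}$, which is at most $\frac12$ for large $R$. Since $1/R\le\Lambda$, the right side is at most $CR^N\Lambda^{1+\gamma}$ with $\gamma=\min\{\gamma_0/3,\kappa/6\}$. To conclude, cover each dyadic annulus of $\{r\ge R\}$ by a bounded number of such balls, and use that $\Lambda$ is nonincreasing.
\end{proof}

\subsection{The area bound and the proof of Theorem~\ref{thm:tail}}

\begin{proposition}\label{prop:area}
We have $\Lambda(R)\le C/R$, and $R\,\cE(R)$ has a finite limit as $R\to\infty$. Moreover
\begin{equation}\label{eq:area}
\int_{B_R}e\le CR^{N-1},\qquad \int_{B_R}|P|=o(R^{N-1}),\qquad \int_{r>1}r^{1-N}w_r^2<\infty .
\end{equation}
\end{proposition}
\begin{proof}
Insert $|\nabla w|^2=e-P$ in \eqref{eq:mono} and use Proposition~\ref{prop:equi}. For $R$ larger than some $R_1$,
\begin{equation}\label{eq:ode}
(R\,\cE)'+\av{w_r^2}_R\le C\Lambda(R)^{1+\gamma}.
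\end{equation}
Inequality \eqref{eq:mono} also gives $\sup_{\rho\ge R}\cE(\rho)\le\cE(R)+CR^{-\kappa}\Lambda(R)$. For large $R_1$ the last term can be absorbed in the definition of $\Lambda$, and then
\[
R\Lambda(R)\le C+C\sup_{1\le\rho\le R}\rho\,\cE(\rho)\le C+C\int_{R_1}^R\Lambda^{1+\gamma}=:y(R).
\]
Thus $y'\le C\Lambda^\gamma y/R$. Since $\Lambda\to0$ by Proposition~\ref{prop:small}, we first get $y=O(R^{1/2})$, and so $\Lambda=O(R^{-1/2})$. Then $y'\le CR^{-1-\gamma/2}y$, and $y$ is bounded.

This proves that $\Lambda\le C/R$. The right side of \eqref{eq:ode} is now integrable. This gives the convergence of $R\,\cE(R)$ and, by Fubini's theorem, the last claim in \eqref{eq:area}. The other two follow from \eqref{eq:ball} and Proposition~\ref{prop:equi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
We have $r^\beta u=\ell(1+o(1))w$. Outside a fixed ball, the inequality $r^\beta|u|\le(1-\delta)\ell$ therefore implies $e\ge W(1-\delta/2)$. The measure estimate follows from \eqref{eq:area}. It shows that $\limsup r^\beta|u|\ge\ell$, and Lemma~\ref{lem:modica} gives the reverse inequality.
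\end{proof}

\section{Convergence to minimal cones}\label{sec:cone}

\subsection{Density estimates}

\begin{lemma}\label{lem:dens}
We have $m(x_0,s)\le C/s$ for $1\le s\le R/32$. For every $\delta\in(0,1]$ there is $C_\delta$ such that, if $|w(x_0)|\le1-\delta$, then
\[
\int_{Q_{2s}}e\ge s^{N-1}/C_\delta\qquad\text{for }C_\delta\le s\le R/C_\delta .
\]
\end{lemma}
\begin{proof}
Let $d(s)=s^{1-N}\int\chi_se$ and $X=\chi_s\,(x-x_0)$. Writing $t=|x-x_0|/s$ and $\partial_\nu$ for the derivative in the direction of $x-x_0$, we have
\[
T:DX=\big((N-1)\chi(t)+t\chi'(t)\big)e+\chi(t)P-t\chi'(t)(\partial_\nu w)^2 .
\]
Since $\chi'\le0$, \eqref{eq:R1} and \eqref{eq:Pminus} give, for $1\le s\le R/32$,
\[
d'(s)\ge-s^{-N}\Big(\int\chi_sP_-+\Big|\int T:DX\Big|\Big)\ge-C\Big(s^{-\kappa/6}+\frac sR\Big)m(x_0,s).
\]
Fix $S\in[1,R/32]$ and let $d^*(s)=\sup_{[s,S]}d$. Then $m(x_0,s)\le d^*(s)/s+m(x_0,S)$ for $s\le S$. The integral $\int_1^S(s^{-\kappa/6}+s/R)\dd s/s$ is bounded independently of $R$ and $S$. So Gronwall's inequality, applied backwards from $S$, yields
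\begin{equation}\label{eq:gron}
d^*(1)\le C\,d(S)+C\Big(S^{-\kappa/6}+\frac SR\Big)S\,m(x_0,S).
\end{equation}
For $S=R/32$ the right side is bounded, by Proposition~\ref{prop:area}. This proves the first claim. If $|w(x_0)|\le1-\delta$, then $d(1)\ge c_\delta>0$ by \eqref{eq:holder}. The second claim now follows from \eqref{eq:gron} with $S=s$, in which $S\,m(x_0,S)\le C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cone}}

\paragraph{Step 1: the limit is a stationary cone.}
Define measures and varifolds by
\[
\mu_j(E)=R_j^{1-N}\int_{R_jE}e,\qquad \mathcal V_j(\varphi)=R_j^{1-N}\int_{\{\nabla w\ne0\}}\varphi\Big(\frac x{R_j},(\nabla w)^\perp\Big)|\nabla w|^2 .
\]
By \eqref{eq:area} and the boundedness of $e$, we have $\mu_j(B_\rho)\le C\rho^{N-1}$ for all $\rho>0$. Along a subsequence $\mu_j\to\mu$ and $\mathcal V_j\to\mathcal V$. Since $e-|\nabla w|^2=P$, the weight of $\mathcal V$ is $\mu$. Let $\Sigma$ be its support.

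Let $K\subset\R^N\setminus\{0\}$ be compact. By \eqref{eq:area}, $\int_{R_jK}w_r^2=o(R_j^{N-1})$. So \eqref{eq:R1} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:stat}
\Big|\int T:DX\Big|\le o(R_j^{N-1})\|DX\|_\infty,
\end{equation}
uniformly over $C^1$ fields $X$ supported in $R_jK$. The tensor $T-P\,\mathrm{Id}$ is $|\nabla w|^2$ times the projection onto $(\nabla w)^\perp$. Hence $\mathcal V$ is stationary in $\R^N\setminus\{0\}$.

The estimate on $w_r$ also shows that $x\in H$ for $\mathcal V$-almost every pair $(x,H)$. Testing with fields $\varphi(x)x$ we get $\int((N-1)\varphi+x\cdot\nabla\varphi)\dd\mu=0$. Thus $\mu(\rho E)=\rho^{N-1}\mu(E)$ for all $\rho>0$ and all Borel sets $E$.

We have $\int\psi_1\dd\mu=\lim_{R\to\infty}R\,\cE(R)$, so $\mu(B_1)$ does not depend on the sequence $R_j$. Finally, Lemma~\ref{lem:phi} and \eqref{eq:area} give
\[
\int_{B_R}\big|\ell^{-1}r^\beta\nabla u-\nabla w\big|^2\le C\int_{B_R}\big((1+r)^{-2\kappa}e+(1+r)^{-2}\big)=o(R^{N-1}).
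\]
Hence $\Theta(u)$ exists and equals $\mu(B_1)/(\sigma\omega_{N-1})$, and the measures in (i) converge to $\mu/\sigma$.

\paragraph{Step 2: convergence of the nodal sets.}
Suppose that $x_j/R_j\to x_*\ne0$ and $|w(x_j)|\le1-\delta$ along a subsequence. By Lemma~\ref{lem:dens}, $\mu$ has positive lower density at $x_*$, and in particular $x_*\in\Sigma$. With Lemma~\ref{lem:modica} this proves (iii).

Conversely, let $x_*\in\Sigma\setminus\{0\}$ and let $\rho$ be small. If $w$ did not change sign in $R_jB_{2\rho}(x_*)$ for infinitely many $j$, the last claim of Lemma~\ref{lem:wells} would give $\mu(B_\rho(x_*))=0$. So $x_*$ is a limit of points $x_j/R_j$ with $u(x_j)=0$. This proves (ii). It also shows that $\mu$ has positive density at every point of $\Sigma\setminus\{0\}$. By (F2), $\mathcal V$ is rectifiable and $\mu=\sigma\theta\,\cH^{N-1}|_\Sigma$ with $\theta>0$.

\paragraph{Step 3: the multiplicity is an integer.}
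Let $x_*\ne0$ be a point at which $\mathcal V$ has a tangent plane, say $\{y_N=0\}$, with multiplicity $\vartheta=\sigma\theta(x_*)$. Write $y=(y',y_N)$, and let $\nabla'$ be the gradient in the first $N-1$ variables. Put
\[
x_j=R_jx_*,\qquad s_j=\rho_jR_j,\qquad Z_j=x_j+s_j\{|y'|<1,\ |y_N|<2\}.
\]
If $\rho_j\to0$ slowly enough, then $s_j\to\infty$, and the rescalings of $\mathcal V_j$ at $x_*$ by $\rho_j$ converge to the tangent plane. By \eqref{eq:area} and \eqref{eq:stat} we can also arrange that
\begin{equation}\label{eq:cyl}
\int_{Z_j}\big(|P|+|\nabla'w|^2\big)=o(s_j^{N-1}),\qquad \Big|\int T:DX\Big|\le o(s_j^{N-1})\|DX\|_\infty
\end{equation}
for all $X\in C^1_c(Z_j;\R^N)$. The functions
\[
f_j(y')=\int\chi(|t|/s_j)\,e\big(x_j+(s_jy',t)\big)\dd t
\]
converge to $\vartheta$ weakly as measures on $\{|y'|<1\}$. For $Y\in C^1_c(\{|y'|<1\};\R^{N-1})$, take $X(x_j+s_jy)=s_j\chi(|y_N|)(Y(y'),0)$ in \eqref{eq:cyl}. Each term of $(\nabla w\otimes\nabla w):DX$ contains a factor $\nabla'w$. Therefore $|\int f_j\dv Y|\le o(1)\|DY\|_\infty$. By (F3), $f_j\to\vartheta$ in $L^1_{\rm loc}$.

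Fix $\delta\in(0,\frac12)$. We combine Chebyshev's inequality with the above convergences, \eqref{eq:wells} and Lemma~\ref{lem:dens}. This gives points $y_j'$ with $f_j(y_j')\to\vartheta$ such that, on the segment $x_j+(s_jy_j',t)$, $|t|<2s_j$,
\[
\int\big(|P|+|\nabla'w|^2\big)\dd t\to0,\qquad \int_{|t|\ge s_j}e\dd t\to0,\qquad \int_{\{|w|\ge1-\delta\}}e\dd t\le C\delta .
\]
Let $g_j(t)$ be the restriction of $w$ to the segment. By \eqref{eq:holder}, the first two properties imply that $\frac12g_j'^2-W(g_j)\to0$ uniformly, and that $|g_j|\to1$ uniformly on $\{|t|\ge s_j\}$. Hence, for large $j$, the set $\{|g_j|<1-\delta\}$ consists of a finite number $n_j$ of intervals in $(-s_j,s_j)$. On each of them $g_j'\ne0$, so $g_j$ runs monotonically through $(-1+\delta,1-\delta)$. Moreover
\[
0\le e-|g_j'|\sqrt{2W(g_j)}\le|P|+|\nabla'w|^2 .
\]
It follows that
\[
f_j(y_j')=n_j\int_{-1+\delta}^{1-\delta}\sqrt{2W}+O(\delta)+o(1).
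\]
Letting $j\to\infty$ and then $\delta\to0$, we see that $\vartheta/\sigma$ is an integer. \qed

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
(i) If $\Theta(u)=0$, all the cones are zero. By Theorem~\ref{thm:cone}(iii), $r^\beta|u|\to\ell$, and the sign of $u$ is constant outside a ball. Otherwise the nodal set is unbounded by Theorem~\ref{thm:cone}(ii). If $N=2$, then $2\Theta(u)$ is the number of rays counted with multiplicity. If $N\ge3$, upper semicontinuity of the density of a stationary varifold gives $\Theta(u)\ge1$.

(ii) By Step 2, $\Sigma\subset\{x_N\le-\eta|x|\}$. Test stationarity with $\varphi(r)e_N$, where $0\le\varphi\in C_c^\infty(0,\infty)$ and $\varphi\ne0$. Since the radial direction is tangent,
\[
0=\int\varphi'(r)\frac{x_N}r\dd\mu=-\sigma(N-2)\int_0^\infty\varphi(r)r^{N-3}\dd r\int_{\Sigma\cap\partial B_1}x_N\,\theta\dd\cH^{N-2}.
\]
So the cone is zero, and (i) applies.

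(iii) The cone is invariant under the group and under dilations. Outside a $\mu$-null set of codimension at least two, the orbits are the smooth hypersurfaces $|y|=r\cos t$, $|z|=r\sin t$, with $z$ in place of $|z|$ if $l=1$. There, $\Sigma$ is a locally finite union of orbits, because it has locally finite area. Each of these orbits is then minimal. This means that $t$ is a critical point of $\cos^{k-1}t\,\sin^{l-1}t$, that is, $(l-1)|y|^2=(k-1)|z|^2$.
\end{proof}

\section{The semiclassical problem}\label{sec:SC}

\subsection{Proof of Theorem~\ref{thm:SC}}

We work in the variable $y=x/\eps$. Put $V_\eps=V(\eps\,\cdot)$, $w_0=2\cdot\mathbf 1_{E_0}-1$, and
\begin{gather*}
\|v\|_\eps^2=\int|\nabla v|^2+V_\eps v^2,\qquad \cD(v)=\int(I_\alpha*|v|^p)|v|^p,\\
\cC_\eps=\Big\{v\in H^1:\ \big|\{x\in\Omega:\ w_0(x)\,v(x/\eps)<0\}\big|\le\delta\Big\}.
\end{gather*}
The set $\cC_\eps$ is a cone, and it is sequentially weakly closed by Fatou's lemma.

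\paragraph{Step 1: a constrained minimizer.}
Let $S_\eps$ be the infimum of $\|v\|_\eps^2/\cD(v)^{1/p}$ over $\cC_\eps\setminus\{0\}$. Let $S(\lambda)$ be the infimum over $H^1\setminus\{0\}$ when the potential is a constant $\lambda$. By scaling, $S(\lambda)$ is strictly increasing. Each compactly supported $v\in H^1$ belongs to $\cC_\eps$ for small $\eps$. Since $V\ge1$, it follows that $S_\eps\to S(1)$.

Let $\lambda=\inf_{|x|\ge1}V>1$, and let $\eps$ be so small that $S_\eps<S(\lambda)$. Take a minimizing sequence with $\cD=1$, let $v$ be a weak limit, and put $t=\cD(v)$. The Brezis--Lieb property of $\cD$ \cite[Section 2]{MVS1} gives
\[
S_\eps\ge S_\eps t^{1/p}+S(\lambda)(1-t)^{1/p}.
\]
Hence $t=1$, and the infimum is attained. Normalize a minimizer $v_\eps$ by $\|v_\eps\|_\eps^2=\cD(v_\eps)$. Put $u_\eps(x)=v_\eps(x/\eps)$ and $A_\eps=I_\alpha*|v_\eps|^p$. It is enough to prove all the assertions along a subsequence of an arbitrary sequence $\eps\to0$.

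\paragraph{Step 2: the spike and its potential.}
The $v_\eps$ form a minimizing sequence for $S(1)$, and $\int(V_\eps-1)v_\eps^2\to0$. Normalized minimizing sequences are compact up to translations, and ground states have a strict sign \cite[Section 2 and Theorem 3]{MVS1}. So $v_\eps(\cdot+y_\eps)\to U$ in $H^1$, where $U$ or $-U$ is a positive ground state. By (V$_0$), $x_\eps:=\eps y_\eps\to0$.

For $0\le\varphi\in C_c^\infty$ and $t>0$, the function $(\sgn v_\eps)(|v_\eps|-t\varphi)_+$ lies in $\cC_\eps$. Its norm is at most $\||v_\eps|-t\varphi\|_\eps$. Comparing quotients as $t\to0^+$, we find that
\[
-\Delta|v_\eps|+V_\eps|v_\eps|\le A_\eps|v_\eps|^{p-1}
\]
weakly. Lemma~\ref{lem:decay} gives $|v_\eps|\le C(1+|y-y_\eps|)^{-\beta}$. In particular $\int|v_\eps|^p\to\int|U|^p$. Let $\ell=\ell(U)$. By Lemma~\ref{lem:riesz},
\begin{equation}\label{eq:Aeps}
A_\eps\asymp(1+|y-y_\eps|)^{\alpha-N},\qquad \eps^{\alpha-N}A_\eps(x/\eps)\to\ell^{2-p}|x|^{\alpha-N},
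\end{equation}
the convergence being locally uniform in $x\ne0$.

\paragraph{Step 3: freezing the nonlocal term.}
Let $F(v)=\frac12\|v\|_\eps^2-\frac1p\int A_\eps|v|^p$. The kernel $I_\alpha$ is positive definite, so for $v\in\cC_\eps$
\[
\int A_\eps|v|^p\le\cD(v_\eps)^{1/2}\cD(v)^{1/2}\le\|v_\eps\|_\eps^{2-p}\|v\|_\eps^p .
\]
It follows that $F(v)\ge(\frac12-\frac1p)\|v_\eps\|_\eps^2=F(v_\eps)$. Thus $v_\eps$ minimizes $F$ on $\cC_\eps$.

Since $A_\eps\in L^{2/(2-p)}$, the functional $F$ also has a nonnegative minimizer $\phi_\eps\ne0$ on $H^1$. This function is bounded, positive and $C^2$, and it solves $-\Delta\phi_\eps+V_\eps\phi_\eps=A_\eps\phi_\eps^{p-1}$. For $L\ge1$ and $0<\eta\le\frac1{4N}$ we claim that
\begin{equation}\label{eq:two}
\inf_{B_L(y)}\Big(\frac{A_\eps}{V_\eps+C_NL^{-2}}\Big)^{\frac1{2-p}}\le\phi_\eps(y)\le\sup_{y'\in\R^N}e^{\eta-\eta|y'-y|}\Big(\frac{A_\eps(y')}{V_\eps(y')-2N\eta}\Big)^{\frac1{2-p}}.
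\end{equation}
For the lower bound, touch $\phi_\eps$ from below by a multiple of the first Dirichlet eigenfunction of $B_L(y)$, which is largest at $y$. At the contact point $\Delta\phi_\eps\ge-C_NL^{-2}\phi_\eps$. For the upper bound, touch it from above by a multiple of $\exp(\eta\sqrt{1+|\cdot-y|^2})$. At the contact point $\Delta\phi_\eps\le2N\eta\,\phi_\eps$. In both cases the equation gives \eqref{eq:two}.

By \eqref{eq:Aeps} and \eqref{eq:two}, $\phi_\eps\asymp(1+|y-y_\eps|)^{-\beta}$. Letting first $\eps\to0$ and then $L\to\infty$, $\eta\to0$, we also get
\[
a_\eps(x):=\eps^{-2\beta}\phi_\eps(x/\eps)^2\to\ell^2\Phi(x)^2,\qquad q_\eps(x):=(A_\eps\phi_\eps^{p-2})(x/\eps)\to V(x),
\]
locally uniformly in $x\ne0$. Moreover $q_\eps\asymp1$ on $\R^N$.

\paragraph{Step 4: the interface.}
For $v\in H^1$, the ground state representation reads
\[
\|v\|_\eps^2=\int\phi_\eps^2|\nabla(v/\phi_\eps)|^2+A_\eps\phi_\eps^{p-2}v^2 .
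\]
It follows by integration by parts when $v$ has compact support, and by density in general. With $w(x)=(v/\phi_\eps)(x/\eps)$ we obtain
\[
\eps^{N-1-2\beta}\big(F(v)-F(\phi_\eps)\big)=\int a_\eps\Big(\frac\eps2|\nabla w|^2+\frac{q_\eps}\eps W(w)\Big)\dd x=:J_\eps(w).
\]
Let $w_\eps$ correspond to $v_\eps$. These functions are uniformly bounded.

We now use the Modica--Mortola argument \cite{Mo2}. The usual one-dimensional transition across $\partial E_0$ has the sign of $w_0$, and equals $w_0$ outside a thin neighbourhood of $\partial E_0$. It therefore corresponds to an element of $\cC_\eps$, and minimality gives
\begin{equation}\label{eq:limsup}
\limsup J_\eps(w_\eps)\le\sigma\ell^2\cP(E_0;\Omega).
\end{equation}
On the other hand $J_\eps(w)\ge\int a_\eps\sqrt{q_\eps}\,|\nabla H(w)|$, where $H'=\sqrt{2W}$. By compactness and lower semicontinuity in $BV$, there is a set $E$ such that, along a subsequence, $w_\eps\to2\cdot\mathbf 1_E-1$ in $L^1_{\rm loc}$ and
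\[
\cP(E;\R^N\setminus\{0\})\le\cP(E_0;\Omega).
\]
The constraint gives $|(E\triangle E_0)\cap\Omega|\le\delta$. By \eqref{eq:iso}, $E$ agrees with $E_0$ in $\Omega$. It then has no perimeter outside $\Omega$, so $E=E_0$ up to a null set. This proves the convergence of $\eps^{-\beta}u_\eps$, and shows that $u_\eps$ changes sign.

\paragraph{Step 5: conclusion.}
For small $\eps$ we now have $|\{x\in\Omega:w_0u_\eps\le0\}|<\delta$. For each $\varphi\in C_c^\infty$, the function $v_\eps+t\varphi$ thus belongs to $\cC_\eps$ when $|t|$ is small. So $v_\eps$ is a free critical point of the quotient. By its normalization, $u_\eps$ solves \eqref{eq:SC}.

Suppose that $U<0$, and fix $\rho$ with $B_{2\rho}\subset E_0$. On all but a vanishing fraction of the rays issuing from $x_\eps$, the function $w_\eps$ takes both a negative value and a value above $\frac12$ in the region $\eps\le|x-x_\eps|\le\rho$. In that region $a_\eps\ge c|x-x_\eps|^{-2\beta}$. Integration along the rays gives $J_\eps(w_\eps)\ge c\rho^{N-1-2\beta}$, with $c$ independent of $\rho$. For small $\rho$ this contradicts \eqref{eq:limsup}. Hence $U>0$.

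In the radial case we carry out both minimizations among radial functions. We still have $S_\eps\to S(1)$, since there is a radial ground state. The variational relations in Steps 2 and 5 extend from radial to general $\varphi$ by averaging over rotations. The limit $E$ is radial, so \eqref{eq:iso} is needed only for radial sets. \qed

\subsection{Unboundedly many solutions with one spike}

\begin{proof}[Proof of Corollary~\ref{cor:many}]
The potential satisfies (V$_0$). The weighted area of $\partial B_r$ is a constant multiple of the analytic function $g(r)=r^{N-1-2\beta}V(r)^{-k}$, where $k=\frac{2+p}{2(2-p)}$. We have
\[
g'/g=k\eta\,\frac{\sin r}{V(r)}+O(1/r),
\]
so $g$ has strict local minimum points $r_n\to\infty$. Let $\Omega$ be a thin annulus around $\partial B_{r_n}$, in which $g(r)>g(r_n)$ for $r\ne r_n$. If $\delta$ is small, every radial set $E$ of finite perimeter in $\Omega$ with $0<|(E\triangle B_{r_n})\cap\Omega|\le\delta$ has a boundary sphere in $\Omega$ other than $\partial B_{r_n}$. So \eqref{eq:iso} holds for radial sets, and Theorem~\ref{thm:SC} applies to each $B_{r_n}$. Different $n$ give different limits of $\eps^{-\beta}u_\eps$. Hence any finite number of these solutions are distinct for small $\eps$.
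\end{proof}

We end with three remarks.
\begin{enumerate}[label=(\arabic*)]
\item Nonzero and singular cones occur for $V=1$. The odd solutions of \cite{GVS} have $\Theta\ge1$. For $N=2k\ge4$ one can minimize the quotient among $O(k)\times O(k)$-invariant functions with $u(y,z)=-u(z,y)$, since this class embeds compactly in the subcritical Lebesgue spaces \cite{BW}. By Corollary~\ref{cor:rigid}(iii), the whole nodal set of the resulting solution is asymptotic to the Simons cone $|y|=|z|$.
\item The density $\Theta(u)$ does not depend on the sequence $R_j$, and neither does the cone in the situation of Corollary~\ref{cor:rigid}(iii). We have not proved that the cone is unique in general, nor have we determined which minimal cones occur.
\item The constants in Theorem~\ref{thm:tail} depend on $u$. Proposition~\ref{prop:small} is proved by contradiction, and gives no estimate of the radius at which the asymptotic regime begins.
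\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{Al} W.~K. Allard, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, \emph{Proc. Sympos. Pure Math.} 44 (1986), 1--28.
\bibitem{AX} B. Andrews, C. Xiong, Gradient estimates via two-point functions for elliptic equations on manifolds, \emph{Adv. Math.} 349 (2019), 1151--1197.
\bibitem{BW} T. Bartsch, M. Willem, Infinitely many nonradial solutions of a Euclidean scalar field equation, \emph{J. Funct. Anal.} 117 (1993), 447--460.
\bibitem{CT} S. Cingolani, K. Tanaka, Semi-classical states for the nonlinear Choquard equations: existence, multiplicity and concentration at a potential well, \emph{Rev. Mat. Iberoam.} 35 (2019), 1885--1924.
\bibitem{DDG} G. De Philippis, A. De Rosa, F. Ghiraldin, Rectifiability of varifolds with locally bounded first variation with respect to anisotropic surface energies, \emph{Comm. Pure Appl. Math.} 71 (2018), 1123--1148.
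\bibitem{FLZ} S. Fan, G.-D. Li, J. Zhang, Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation, arXiv:2611.02980.
\bibitem{GVS} M. Ghimenti, J. Van Schaftingen, Nodal solutions for the Choquard equation, \emph{J. Funct. Anal.} 271 (2016), 107--135.
\bibitem{HT} J.~E. Hutchinson, Y. Tonegawa, Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory, \emph{Calc. Var. Partial Differential Equations} 10 (2000), 49--84.
\bibitem{Kato} T. Kato, Growth properties of solutions of the reduced wave equation with a variable coefficient, \emph{Comm. Pure Appl. Math.} 12 (1959), 403--425.
\bibitem{KS} R.~V. Kohn, P. Sternberg, Local minimisers and singular perturbations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 69--84.
\bibitem{LM} L. Lassoued, P. Mironescu, Ginzburg--Landau type energy with discontinuous constraint, \emph{J. Anal. Math.} 77 (1999), 1--26.
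\bibitem{Lieb} E.~H. Lieb, Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation, \emph{Stud. Appl. Math.} 57 (1977), 93--105.
\bibitem{Lions} P.-L. Lions, The Choquard equation and related questions, \emph{Nonlinear Anal.} 4 (1980), 1063--1072.
\bibitem{Ma} S. Ma, Uniqueness and classification of positive solutions to Choquard equations, arXiv:2612.45646.
\bibitem{Mo1} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 679--684.
\bibitem{Mo2} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, \emph{Arch. Rational Mech. Anal.} 98 (1987), 123--142.
\bibitem{MVS1} V. Moroz, J. Van Schaftingen, Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics, \emph{J. Funct. Anal.} 265 (2013), 153--184.
\bibitem{MVS2} V. Moroz, J. Van Schaftingen, A guide to the Choquard equation, \emph{J. Fixed Point Theory Appl.} 19 (2017), 773--813.
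\bibitem{S} S. Secchi, Perturbation results for the Choquard equation in the sublinear case, arXiv:2611.22590.
\bibitem{Se} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 1209--1234.
\bibitem{Sim} L. Simon, \emph{Lectures on Geometric Measure Theory}, Australian National University, Canberra, 1983.
\bibitem{SW} N. Soave, T. Weth, The unique continuation property of sublinear equations, \emph{SIAM J. Math. Anal.} 50 (2018), 3919--3938.
\bibitem{XZZ} J. Xia, C. Zhang, X. Zhang, Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy, arXiv:2611.05138.
\end{thebibliography}

\end{document}
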